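\documentclass[english]{IEEEtran}
\usepackage{amsthm,amsmath,amsfonts,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Qed}{\hfill \ensuremath\blacksquare}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}

\begin{document}
\title{A Sharp Threshold for Blind Compressed Sensing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind compressed sensing recovers signals from a few linear measurements when the basis in which they are sparse is unknown. For an orthogonal block diagonal basis, Gleichman and Eldar proved uniqueness from $n$ measurements of each of $(k+1)\binom{m}{k}$ signals, where $m$ is the signal length and $k\le n/2$ is the sparsity. We determine how many signals are actually needed. For a Gaussian measurement matrix, random supports, a fixed compression ratio and $\log m\ll k<n$, their problem has a sharp uniqueness threshold at $m(n-2)/(4(n-k))$ signals. Without orthogonality the threshold doubles. Our sufficient condition is nonasymptotic, allows other block sizes, and holds for every $k<n$. The same proof gives the threshold $m(n-1)/(n-k)$ for overcomplete dictionary learning, in agreement with the prediction of the replica method. We also give a polynomial bound for every fixed measurement matrix that satisfies a spark condition.
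\end{abstract}

\section{Introduction}
In compressed sensing, a signal $x\in\R^m$ is recovered from $b=Ax\in\R^n$, $n<m$, using a known basis $P$ in which $x$ has at most $k$ nonzero coefficients. In dictionary learning (DL), one observes $N$ vectors $B=DS$ and seeks both the dictionary $D\in\R^{n\times m}$ and the matrix $S$, whose columns are $k$-sparse. Blind compressed sensing (BCS), introduced by Gleichman and Eldar \cite{GE}, joins the two problems. The data are $A$ and $B=APS$, and the goal is to find $X=PS$ without knowing $P$.

Some constraint on $P$ is necessary. The main result of \cite{GE} takes $P$ to be orthogonal and block diagonal with blocks of size $n/2$, and $A$ to be a suitable union of orthogonal bases. It recovers $P$ from the dictionary $AP$, and relies on the richness conditions of \cite{AEB} to identify that dictionary. This requires $k\le n/2$ and $N\ge(k+1)\binom mk$, although a few hundred signals sufficed in the simulations of \cite{GE}. Later uniqueness results for BCS remove the constraint on $P$ by changing the measurement matrix from signal to signal. They assume one-block sparsity \cite{Silva}, or again use at least $\binom mk$ signals to identify the dictionary exactly \cite{AR}.

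The bottleneck is the uniqueness of overcomplete DL. The bounds of Hillar and Sommer \cite{HS} and of Garfinkle and Hillar \cite{GH} also contain the factor $\binom mk$, and \cite{GH} poses the necessary number of samples as an open problem. Much smaller bounds are known when $D$ has full column rank \cite{SWW,CG}, which is never the case in BCS. For overcomplete dictionaries with the restricted isometry property, polynomially many samples allow approximate recovery when $k\le n/\mathrm{polylog}\,m$ \cite{AV}. The dictionary can also be identified as the minimizer of an $\ell_1$ and volume criterion \cite{SH}, which is a different question from uniqueness among all sparse factorizations. Sitharam, Tarifi and Wang \cite{STW} use rigidity theory to study DL at the parameter count $N=m(n-1)/(n-k)$, but with known supports and for local uniqueness only. Nonrigorous replica calculations predict that exact recovery becomes possible at this count \cite{SK,KMZ}.

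We prove that the parameter count is the threshold for global uniqueness with unknown supports, both in BCS and in DL. Suppose that the basis has $\delta$ degrees of freedom apart from scaling. Each signal supplies $n$ numbers and adds $k$ unknowns, so that $N_*=\delta/(n-k)$ signals are necessary. Theorem~\ref{th:main} shows that, for random supports and a Gaussian $A$,
\begin{equation*}
N_*+O\big(\sqrt{N_*\Gamma}+\Gamma\big),\qquad \Gamma=\frac{mn\log m}{k(n-k)},
\end{equation*}
signals are sufficient. For example, take the bases of \cite{GE} with $m=2n$ and $k=n/2$. The number of signals drops from exponential in $m$ to $(\frac12+o(1))m$, and with $(\frac12-\epsilon)m$ signals $X$ is not determined. The theorem also extends the sparsity range to $k\le n-1$ and covers bases that are not orthogonal.

The proof has two parts. The first passes from linear conditions to global uniqueness. It adapts the comparison of tangent spaces used by Connelly \cite{Con} for bar frameworks, and by Gortler, Theran and Thurston \cite{GTT} when the graph is unknown. As in \cite{AEB,HS}, we identify the subspaces containing the measurements before we identify the columns of the dictionary. The second part verifies the linear conditions with almost no surplus of equations. For this we degenerate the dictionary until the equations split into $n$ bipartite matching problems, governed by the parking rule of Konheim and Weiss \cite{KW}.

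Section~\ref{sec:def} defines the problem, and Section~\ref{sec:unique} gives the linear conditions. Sections~\ref{sec:random} and~\ref{sec:fixed} treat random and fixed measurement matrices, respectively. The combinatorial and probabilistic arguments are in the appendices.

\section{BCS Problem Definition}\label{sec:def}

\subsection{Problem Formulation}
As in \cite{GE}, $m=nL$ for an integer $L\ge2$. Throughout, $1\le k<n$, and we write $c=n-k$. A matrix is $k$-sparse if each column has at most $k$ nonzero entries. The spark $\sigma(D)$ is the least number of linearly dependent columns of $D$. A monomial matrix is a permutation matrix times an invertible diagonal matrix. Logarithms are natural.

Fix a block size $d\ge2$ that divides $m$, and let $\cG$ be one of the following groups of block diagonal $m\times m$ matrices with $d\times d$ blocks.
\begin{itemize}
\item Model (G): the blocks are invertible, and $d<n$.
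\item Model (O): the blocks are orthogonal, and $d$ divides $n$. The value $d=n$ is allowed.
\end{itemize}
The structural constraint of \cite{GE} is model (O) with $d=n/2$.

\begin{problem}\label{prob:bcs}
Given $A\in\R^{n\times m}$ and $B=APS$, where $P\in\cG$ and $S\in\R^{m\times N}$ is $k$-sparse, find $P'\in\cG$ and a $k$-sparse $S'$ with $B=AP'S'$.
\end{problem}

We call the factorization \emph{unique} if every solution equals $(PQ,Q^{-1}S)$ for a monomial $Q$. In that case $X=PS$ is determined. Nothing is assumed about the supports of $S'$ or the spark of $AP'$.

DL is treated alongside BCS as a third model, (DL), in which we set $d=n$.

\begin{problem}\label{prob:dl}
Given $B=DS$, where $D\in\R^{n\times m}$ and $S$ is $k$-sparse, find $D'\in\R^{n\times m}$ with nonzero columns and a $k$-sparse $S'$ with $B=D'S'$.
\end{problem}

Here uniqueness means that $(D',S')=(DQ,Q^{-1}S)$ for a monomial $Q$. In the BCS models we put $D=AP$.

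Let $\cL$ be the space of block diagonal matrices with $d\times d$ blocks and zero diagonal, which in model (O) are also required to be skew-symmetric. Its dimension is
\begin{equation*}
\delta=\begin{cases} m(d-1)&\text{in (G) and (DL)},\\ m(d-1)/2&\text{in (O)}.\end{cases}
\end{equation*}
We set
\begin{equation}\label{eq:Nstar}
N_*=\frac{\delta}{n-k},\qquad \Gamma=\frac{mn\log m}{k(n-k)}.
\end{equation}

\subsection{Signal Model}
The columns $v_0,\dots,v_{m-1}$ of $D$ are called atoms. The $j$th column $s_j$ of $S$ has a support $T_j$ of size $k$, and
\begin{equation*}
W_j=\mathrm{span}\{v_a:a\in T_j\}.
\end{equation*}

In the \emph{random model}, $P\in\cG$ is arbitrary and fixed. The supports are independent and uniform among the sets of size $k$. The matrix $A$, or $D$ in model (DL), is independent of the supports and has a density. Given this matrix and the supports, the $Nk$ nonzero entries of $S$ have a joint density. Independent Gaussian entries are one example.

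With probability~1 the pair $(D,S)$ is then \emph{generic}, meaning that the entries of $D$ and the nonzero entries of $S$ are algebraically independent over $\mathbb{Q}$. For fixed supports, a matrix whose entries are polynomials in $(D,S)$ with rational coefficients attains its largest possible rank at every generic pair. In particular, $\sigma(D)=n+1$.

\section{Uniqueness}\label{sec:unique}
We first dispose of the passage from $AP$ to $P$, and then give conditions that replace richness. Table~\ref{tab:summary} lists the resulting guarantees.

\begin{table*}[t]
\caption{Summary of uniqueness guarantees. The three thresholds are for fixed $L$ and $kd\gg m\log m$.}\label{tab:summary}
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
\textbf{Result}&\textbf{Model}&\textbf{Matrix}&\textbf{Sparsity}&\textbf{Number of signals}\\
\hline
\cite{GE}&(O), $d=n/2$&suitable union of orthogonal bases&$k\le n/2$&$(k+1)\binom mk$, sufficient\\
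Theorem~\ref{th:main}&(O)&any density&$k<n$&$m(d-1)/(2(n-k))$, threshold\\
Theorem~\ref{th:main}&(G)&any density&$k<n$&$m(d-1)/(n-k)$, threshold\\
Theorem~\ref{th:main}&(DL)&any density&$k<n$&$m(n-1)/(n-k)$, threshold\\
Theorem~\ref{th:fixed}&(G)&fixed, $\sigma(AP)>\max(2k,d+1)$&$k\le n/2$&$4md+O((m/k)\log m)$, sufficient\\
\hline
\end{tabular}
\end{center}
\end{table*}

\subsection{From the Dictionary to the Basis}
\begin{lemma}\label{lem:lift}
Let $P,P'$ be invertible and block diagonal with $d\times d$ blocks, and let $\sigma(AP)\ge d+2$. If $AP'=APQ$ with $Q$ monomial, then $P'=PQ$.
\end{lemma}

\emph{Proof}: Each column of $P^{-1}P'-Q$ lies in the null space of $AP$ and has at most $d+1$ nonzero entries. It is therefore zero. \Qed

This already gives the conclusion of \cite[Thm.~11]{GE}, without the orthogonality assumptions on $A$ and $P$ and without the inter-block condition imposed there. The difficulty lies in identifying $AP$ from few signals.

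\subsection{From Local to Global Uniqueness}
The linearization of the measurements is the map
\begin{equation*}
J_{D,S}(\Omega,\dot S)=D\Omega S+D\dot S,
\end{equation*}
where $\Omega\in\cL$ and the $j$th column of $\dot S$ is supported in $T_j$.

\begin{definition}
The pair $(D,S)$ is \emph{rigid} if $J_{D,S}$ is injective. It is \emph{redundantly rigid} if it is rigid and stays so after the deletion of any one signal.
\end{definition}

When all $W_j$ have dimension $k$, rigidity says that $\Omega=0$ is the only $\Omega\in\cL$ with $D\Omega s_j\in W_j$ for all $j$.

\begin{definition}
The atom $v_a$ is \emph{connected} if the spaces $W_j^\perp$ with $a\in T_j$ span $v_a^\perp$, and every linear operator on $v_a^\perp$ that acts as a scalar on each of them is a multiple of the identity.
\end{definition}

The spanning condition is equivalent to
\begin{equation}\label{eq:cap}
\bigcap_{j:\,a\in T_j}W_j=\R v_a .
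\end{equation}

\begin{proposition}\label{prop:global}
In each of the three models, if $(D,S)$ is generic and redundantly rigid and every atom is connected, then the factorization is unique.
\end{proposition}

A second solution need not depend smoothly on $(D,S)$. The following standard fact lets us differentiate it nonetheless.

\begin{lemma}\label{lem:der}
Let $t_1,\dots,t_r\in\R$ be algebraically independent over a subfield $K\subset\R$, and let $w_1,\dots,w_r\in\R$. There is an additive map $\partial:\R\to\R$ with $\partial(xy)=x\,\partial y+y\,\partial x$ that vanishes on $K$ and satisfies $\partial t_i=w_i$.
\end{lemma}

\emph{Proof}: Complete the $t_i$ to a transcendence basis of $\R$ over $K$, and take $\sum_i w_i\,\partial/\partial t_i$ on the field that it generates. A derivation extends across a separable algebraic extension \cite[Ch.~VIII, \S5]{Lang}. \Qed

We apply such derivations to matrices entrywise. They obey the product rule and preserve zero entries.

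\emph{Proof of Proposition~\ref{prop:global}}:
Let $DS=D'S'$ be another solution. In the BCS models $D'=DG$ with $G=P^{-1}P'\in\cG$. In all models the columns $v'_a$ of $D'$ are nonzero. Let $T'_j$ be the support of $s'_j$, and let $W'_j$ be the span of the corresponding columns of $D'$. We write $\bigoplus_jW_j$ for the space of $n\times N$ matrices whose $j$th column lies in $W_j$ for every $j$.

\emph{Step 1: $W'_j=W_j$ for all $j$.}
By rigidity, the range
\begin{equation*}
\cE=D\cL S+\textstyle\bigoplus_jW_j
\end{equation*}
of $J_{D,S}$ has dimension $\delta+Nk$. In the BCS models let $\cE'=D'\cL S'+\bigoplus_jW'_j$. In model (DL), replace $D'\cL$ in this formula by the space of matrices whose $a$th column is orthogonal to $v'_a$ for every $a$. In all cases $\dim\cE'\le\delta+Nk$.

Given $(\Omega,\dot S)$, Lemma~\ref{lem:der} provides a derivation with $\partial D=D\Omega$ and $\partial S=\dot S$. Then
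\begin{equation}\label{eq:diff}
D\Omega S+D\dot S=(\partial D')S'+D'\partial S'.
\end{equation}
The last term lies in $\bigoplus_jW'_j$, and so does $D'\Lambda S'$ for every diagonal $\Lambda$. In model (DL) this shows that \eqref{eq:diff} lies in $\cE'$. In the BCS models,
\begin{equation*}
\partial D'=D'\big(G^{-1}\Omega G+G^{-1}\partial G\big).
\end{equation*}
The matrix in parentheses is block diagonal. In model (O) it is also skew-symmetric, as one sees by applying $\partial$ to $G^TG=I$. So \eqref{eq:diff} again lies in $\cE'$. Thus $\cE\subseteq\cE'$, and comparing dimensions gives $\cE=\cE'$ and $\dim W'_j=k$.

Let $w\in W'_j$. The matrix with $w$ in column $j$ and zeros elsewhere lies in $\cE'=\cE$. Hence some $\Omega\in\cL$ satisfies $D\Omega s_i\in W_i$ for $i\ne j$, and $w-D\Omega s_j\in W_j$. Redundant rigidity forces $\Omega=0$, so $w\in W_j$. Therefore $W'_j=W_j$.

\emph{Step 2: $D'=DQ$ with $Q$ monomial.}
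For $a\in T_j$, write $v_a=D'z_{aj}$ with $z_{aj}$ supported in $T'_j$. Define linear maps on $\R^{n\times m}$ by
\begin{equation*}
\Phi(E)=(Ee_a+W_j)_{a,j},\qquad \Phi'(E)=(Ez_{aj}+W_j)_{a,j}.
\end{equation*}
Here $(a,j)$ runs over the pairs with $a\in T_j$, and the corresponding component lies in $\R^n/W_j$. Differentiating $v_a=D'z_{aj}$ gives $\Phi(\partial D)=\Phi'(\partial D')$, because $D'\partial z_{aj}\in W_j$. Since $\partial D$ can be any matrix, the range of $\Phi$ is contained in that of $\Phi'$. By \eqref{eq:cap}, $\dim\ker\Phi=m$. The kernel of $\Phi'$ contains $D'\Lambda$ for every diagonal $\Lambda$, so its dimension is at least $m$. The two ranges are therefore equal.

Fix $a$, and choose $b$ such that the entry $z_{aj}(b)$ is nonzero for some $j$ with $a\in T_j$. By the equality of the ranges, there is a linear map $u\mapsto E(u)$ on $\R^n$ with $\Phi(E(u))=\Phi'(ue_b^T)$. Put $Hu=E(u)e_a$. Whenever $a\in T_j$,
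\begin{equation*}
Hu-z_{aj}(b)\,u\in W_j\qquad\text{for all }u\in\R^n .
\end{equation*}
This says that $H^T$ acts on $W_j^\perp$ as the scalar $z_{aj}(b)$. Since $v_a$ is connected, these scalars are all equal, and hence all nonzero. Thus $b\in T'_j$, and so $v'_b\in W_j$, whenever $a\in T_j$. By \eqref{eq:cap}, $v'_b$ is parallel to $v_a$. The $m$ atoms are pairwise nonparallel, so they account for all $m$ columns of $D'$.

\emph{Step 3: the coefficients and the basis.}
Since $\sigma(D)\ge k+2$, the only atoms in $W_j=W'_j$ are those indexed by $T_j$. Hence $Qs'_j$ is supported in $T_j$, and $DQs'_j=Ds_j$ gives $QS'=S$. This settles model (DL). When $d<n$, Lemma~\ref{lem:lift} gives $P'=PQ$.

There remains model (O) with $d=n$. Let $D^i$ be the $i$th $n\times n$ block of $D$. The matrix $(D^i)^{-1}(DQ)^i$ is a block of $G$, so its columns are orthogonal. Suppose that $(DQ)^i$ contains a multiple of an atom $v_a$ from another block, and let $v_b$ be a second atom that it uses. Then
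\begin{equation*}
\langle (D^i)^{-1}v_a,(D^i)^{-1}v_b\rangle=0 .
\end{equation*}
This is a nonzero linear equation for $v_a$ whose coefficients are rational in the other atoms, contrary to genericity. So $Q$ is block diagonal, and $DG=DQ$ gives $G=Q$. \Qed

\section{Random Measurement Matrix}\label{sec:random}

\subsection{Uniqueness Conditions}
Our main result locates the transition at the number $N_*$ defined in \eqref{eq:Nstar}.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ for which the following hold in the random model.
\begin{enumerate}
\item[(a)] In each of (G), (O) and (DL), if
\begin{equation}\label{eq:main}
N\ge N_*+C\big(\sqrt{N_*\Gamma}+\Gamma\big),
\end{equation}
then the factorization is unique with probability at least $1-1/m$.
\item[(b)] In each of these models, if $N<N_*$, then with probability~1 the factorization is not unique.
\item[(c)] In (G) and (O), fix $0<\epsilon<1$ and let $kd/(m\log m)\to\infty$. If $1\le N\le(1-\epsilon)N_*$, then with probability tending to~1 the solutions of Problem~\ref{prob:bcs} give infinitely many different signal matrices $P'S'$.
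\end{enumerate}
\end{theorem}

Since
\begin{equation}\label{eq:ratio}
\frac{\Gamma}{N_*}\le\frac{4n\log m}{kd},
\end{equation}
the right side of \eqref{eq:main} is $(1+o(1))N_*$ whenever $kd\gg n\log m$. Part (c) shows that, in its regime, the threshold does not move if only the signals are wanted. For the bases of \cite{GE}, with fixed $L$ and $k\gg\log m$, the threshold is
\begin{equation*}
N_*=\frac{m(n-2)}{4(n-k)} .
\end{equation*}

Part (a) rests on the following lemma, which is proved in Appendices A and B.

\begin{lemma}\label{lem:random}
If $C$ is large enough and \eqref{eq:main} holds, then with probability at least $1-1/m$ the pair $(D,S)$ is redundantly rigid and every atom is connected.
\end{lemma}

The idea is that rigidity is a rank condition, so it is enough to exhibit one dictionary that satisfies it. We choose the dictionary so that each $W_j$ is close to a coordinate subspace, which omits any given coordinate with probability exactly $c/n$. In the limit, each coordinate carries its own linear system with about $\delta/n$ unknowns. A signal contributes one equation to each coordinate that it omits, and almost all of these equations are independent. About $(\delta/n)/(c/n)=N_*$ signals therefore suffice.

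\emph{Proof of Theorem~\ref{th:main}}:
Part (a) follows from Lemma~\ref{lem:random} and Proposition~\ref{prop:global}.

For (b), fix the supports and a generic pair. In model (DL), let $\cG$ be the group of invertible block diagonal matrices with $n\times n$ blocks. Consider $f(G,S')=DGS'$, where $G\in\cG$ and $s'_j$ is supported in $T_j$. The rank of the differential of $f$ at $(G,S')$ is the rank of $J_{DG,S'}$, because diagonal variations of $G$ can be absorbed into $S'$. By genericity this rank is maximal at $(I,S)$, and so it is constant nearby. By the constant rank theorem, every $(\Omega,\dot S)\in\ker J_{D,S}$ is the velocity at $(I,S)$ of a smooth curve with
\begin{equation}\label{eq:curve}
DG(t)S(t)=B .
\end{equation}

If $N<N_*$, then $\delta+Nk>Nn$, so the kernel has a nonzero element. It has $\Omega\ne0$, since any $k$ atoms are independent. For small $t\ne0$ the matrix $G(t)$ is close to $I$ and is not diagonal. As each block of $D$ has full column rank, some column of $DG(t)$ is parallel to no atom. This proves (b).

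Appendix C shows that under the assumptions of (c), with probability tending to~1, the map $(\Omega,\dot S)\mapsto\Omega S+\dot S$ has rank greater than $Nn$. The rank of $J_{D,S}$ is at most $Nn$, so some element of $\ker J_{D,S}$ has $\Omega S+\dot S\ne0$. Along the corresponding curve \eqref{eq:curve}, the signal matrix $PG(t)S(t)$ is not constant. \Qed

\subsection{The Range of the Parameters}
For very sparse signals a second obstruction appears, which is that some atoms are never used.

\begin{proposition}\label{prop:coupon}
In each model, if $N\le\frac{m}{12k}\log m$, then the factorization is unique with probability at most $3m^{-1/2}$.
\end{proposition}

\emph{Proof}: Choose at least $m/3$ disjoint pairs of indices, each inside a block. A given pair is missed by all supports with probability
\begin{equation*}
p=\Big(1-\frac km\Big)^N\Big(1-\frac k{m-1}\Big)^N\ge e^{-6Nk/m}\ge m^{-1/2}.
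\end{equation*}
Two given pairs are both missed with probability at most $p^2$. By Chebyshev's inequality, some pair is missed with probability at least $1-3m^{-1/2}$. Rotating the two unused columns leaves $B$ unchanged. \Qed

If $k\le n/2$, then $\Gamma\le2(m/k)\log m$. If $k>n/2$ and $d\ge\log m$, then $\Gamma\le8N_*$ by \eqref{eq:ratio}. In both cases the number of random signals needed for a unique factorization is therefore $\Theta(N_*+(m/k)\log m)$.

The upper limits on $k$ and $d$ cannot be raised. If $k\ge n$, every basis explains the data. The limits on $d$ follow from two observations in \cite{GE}. If $d>n$, a block of $P$ can be reflected along a null vector of the corresponding block of $A$. If $d=n$ and orthogonality is not imposed, two blocks of $AP$ can be exchanged.

\section{Fixed Measurement Matrix}\label{sec:fixed}
A union of orthogonal bases has no density, so Theorem~\ref{th:main} does not apply to it. We now give a larger, but still polynomial, bound that needs no randomness in $A$ or in the supports. Let $\Delta_1$ be the least number of signals that use a given atom. Let $\Delta_2$ be the largest number of signals that use both of two given distinct atoms.

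\begin{theorem}\label{th:fixed}
In model (G), fix $A$, $P$ and the supports. Suppose that $\sigma(AP)>\max(2k,d+1)$ and
\begin{equation}\label{eq:deg}
\Delta_1>\Delta_2+k(d-1).
\end{equation}
Then the factorization is unique for almost every choice of the nonzero entries of $S$.
\end{theorem}

\emph{Proof}: Almost every choice is algebraically independent over the field $K$ generated by the entries of $D$. Let $DS=D'S'$ with $D'=DG$, and define $W'_j$ as before. The columns of $D'$ are nonzero by the spark condition. Let $Z$ index the atoms that are parallel to no column of $D'$, and put $z=|Z|$. Call a column of $D'$ \emph{new} if it is parallel to no atom. There are at most $z$ new columns.

By Lemma~\ref{lem:der}, we may prescribe $\partial S$ freely on the supports while $\partial D=0$. Then $D\partial S=(\partial D')S'+D'\partial S'$. If $v'_a$ is not new, then $\partial v'_a\in\R v'_a$. If it is new, then $\partial v'_a$ lies in the $d$-dimensional range of the corresponding block of $D$, which contains $v'_a$. Hence the image of $\bigoplus_jW_j$ modulo $\bigoplus_jW'_j$ has dimension at most $z(d-1)$. So $W'_j=W_j$ for all but at most $z(d-1)$ signals.

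The only atoms in $W_j$ are those indexed by $T_j$. Therefore, when $W'_j=W_j$, this space contains at least $|T_j\cap Z|$ new columns. A new column has at most one $k$-sparse representation in $D$, and that representation uses at least two atoms. The column thus lies in $W_j$ for at most $\Delta_2$ values of $j$. It follows that
\begin{equation*}
z\Delta_1\le\sum_j|T_j\cap Z|\le z\Delta_2+kz(d-1).
\end{equation*}
By \eqref{eq:deg}, $z=0$, so $D'=DQ$ with $Q$ monomial. Finally, $\sigma(D)>2k$ gives $QS'=S$, and Lemma~\ref{lem:lift} gives $P'=PQ$. \Qed

For uniform random supports put $\lambda=Nk/m$. The expected number of signals using an atom is $\lambda$, and for a pair of atoms it is at most $\lambda/2$. If $\lambda\ge C'\log m$ for a large absolute constant $C'$, Chernoff's bound gives $\Delta_1\ge0.9\lambda$ and $\Delta_2\le0.6\lambda$ with probability at least $1-1/m$. Thus
\begin{equation*}
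N\ge4md+C'(m/k)\log m
\end{equation*}
signals suffice. This applies to every pair $A,P$ with $d\ge2$ admitted by \cite[Thm.~11]{GE} and every $k\le n/2$. It also excludes competing bases that are not orthogonal.

\section{Conclusions}
For generic measurements and random supports, block diagonal BCS becomes well posed essentially as soon as the measurements outnumber the unknowns, provided that $kd\gg n\log m$. Orthogonality of the basis is not needed for blocks smaller than $n$, and knowing it saves a factor of two in the number of signals. Overcomplete DL obeys the same law.

These results concern exact data and an integer compression ratio. They give neither an efficient algorithm nor a bound on the sensitivity to noise. We also leave open whether the sharp threshold holds when $A$ is a random union of orthogonal bases.

\section*{Appendix A}
This appendix reduces rigidity and \eqref{eq:cap} to conditions on the supports.

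Index the coordinates of $\R^n$ by the residues modulo $n$, which we call \emph{colors}. The color of an index $a$ is $a\bmod n$. Each color has $L$ indices, and the indices in a block have distinct colors. Let $t_\nu(a)\in\{0,\dots,n-1\}$ be the residue of $\nu-a$. We say that $\nu$ is \emph{vacant} for a set $T$ if
\begin{equation}\label{eq:vacant}
|\{a\in T:t_\nu(a)\le t\}|\le t\qquad\text{for }t=0,\dots,n-1 .
\end{equation}
One may picture each $a\in T$ as a car that enters a circular street at its color and takes the first free place \cite{KW}. The vacant colors are the places left empty.

\begin{lemma}\label{lem:park}
A set $T$ with $|T|<n$ has exactly $n-|T|$ vacant colors. There are dictionaries $D(\tau)$ such that, as $\tau\to0$, the $a$th atom tends to $e_{a\bmod n}$. Moreover, for every such $T$, the atoms indexed by $T$ are independent for small $\tau\ne0$, and their span tends to
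\begin{equation*}
\{x\in\R^n:x_\nu=0\text{ for all $\nu$ vacant for }T\}.
\end{equation*}
\end{lemma}

\emph{Proof}: Let $\psi$ be an injection of $T$ into the colors that minimizes the cost $\sum_{a\in T}t_{\psi(a)}(a)$. We claim that the colors outside $\psi(T)$ are exactly the vacant ones.

If $\nu\notin\psi(T)$, then
\begin{equation}\label{eq:nopass}
t_{\psi(a)}(a)<t_\nu(a)\qquad\text{for all }a\in T,
\end{equation}
since otherwise moving $a$ to $\nu$ would lower the cost. The indices with $t_\nu(a)\le t$ are therefore mapped into $\{\nu-t,\dots,\nu-1\}$, which proves \eqref{eq:vacant}.

If $\nu\in\psi(T)$, choose $t$ so that $\nu-t,\dots,\nu$ lie in $\psi(T)$ and $\nu-t-1$ does not. Apply \eqref{eq:nopass} to the color $\nu-t-1$. It shows that the $t+1$ indices mapped to $\nu-t,\dots,\nu$ have their colors in this same interval. So \eqref{eq:vacant} fails. This proves the claim, and with it the first assertion.

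Now set $D(\tau)_{\nu a}=g_{\nu a}\tau^{t_\nu(a)}$, where $g_{\nu a}=1$ if $t_\nu(a)=0$ and the other $g_{\nu a}$ are algebraically independent. The atoms have the stated limits. Consider a maximal minor of the columns in $T$. Its terms correspond to bijections from $T$ to its rows, and distinct bijections give distinct monomials in $g$. Its order of vanishing at $\tau=0$ is thus the least cost of such a bijection. By the claim, the minor on the nonvacant rows has strictly smaller order than all others. The Pl\"ucker coordinates of the span therefore converge, after scaling, to those of the stated subspace. \Qed

Next we replace $\cL$ by a coordinate subspace. In models (G) and (DL), let $\cK$ be the set of ordered pairs $(b,a)$ of distinct indices in the same block. In model (O) we keep half of these pairs, chosen so as to balance the colors.

To make this choice, take permutations $r_0,\dots,r_{L-1}$ of $\{0,\dots,d-1\}$ with
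\begin{equation}\label{eq:balance}
\sum_\ell r_\ell(x)\le\frac{L(d-1)+1}{2}\qquad\text{for all }x .
\end{equation}
The standard construction, familiar from magic rectangles, uses pairs of permutations $x$ and $d-1-x$. When $L$ is odd it also uses one triple. With $q=\lfloor d/2\rfloor$ and $q'=\lceil d/2\rceil$, the values of the triple are
\begin{align*}
&(x,\;x+q,\;d-1-2x), &&0\le x<q',\\
&(q'+y,\;y,\;d-2-2y), &&0\le y<q .
\end{align*}
Each coordinate runs through $\{0,\dots,d-1\}$, and each sum is at most $q+d-1$. This gives \eqref{eq:balance}. Put $r(a)=r_{\lfloor a/n\rfloor}(a\bmod d)$. Since $d$ divides $n$, the function $r$ maps each block bijectively onto $\{0,\dots,d-1\}$. In model (O), let $\cK$ consist of the pairs $(b,a)$ in the same block with $r(a)<r(b)$.

In all models let $\cL_0=\mathrm{span}\{e_be_a^T:(b,a)\in\cK\}$. In (G) and (DL) this is $\cL$. In (O), put $\Lambda=\mathrm{diag}(\lambda^{r(a)})$. For $(b,a)\in\cK$, the matrix $\Lambda(e_be_a^T-e_ae_b^T)\Lambda^{-1}$ is a multiple of $e_be_a^T-\lambda^{2(r(a)-r(b))}e_ae_b^T$. Hence
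\begin{equation}\label{eq:limit}
\Lambda\cL\Lambda^{-1}\to\cL_0\qquad\text{as }\lambda\to\infty .
\end{equation}

Define
\begin{equation*}
R_\nu=\{a:(b,a)\in\cK\text{ for some $b$ of color }\nu\}.
\end{equation*}
For $a\in R_\nu$ the index $b=b(\nu,a)$ is unique, and $a$ does not have color $\nu$. In (G) and (DL), $|R_\nu|=L(d-1)$. In (O), $|R_\nu|=\sum_\ell r_\ell(\nu\bmod d)$. So in all models
\begin{equation}\label{eq:Rsize}
|R_\nu|\le\delta/n+1/2 .
\end{equation}
A \emph{$\nu$-matching} assigns distinct signals $j$ to the elements $a\in R_\nu$, in such a way that $a\in T_j$ and $\nu$ is vacant for $T_j$.

\begin{lemma}\label{lem:match}
Let $(D,S)$ be generic.
\begin{enumerate}
\item[(i)] If a $\nu$-matching exists for every $\nu$, then $(D,S)$ is rigid.
\item[(ii)] If every color other than that of $a$ is vacant for some $T_j$ containing $a$, then \eqref{eq:cap} holds.
\end{enumerate}
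\end{lemma}

\emph{Proof}: (i) Let $\Pi_j(\tau)$ be the orthogonal projection onto $W_j^\perp$ for the dictionary $D(\tau)$. Consider
\begin{equation*}
F_\tau(\Omega)=\big(\Pi_j(\tau)D(\tau)\Omega s_j\big)_j .
\end{equation*}
By Lemma~\ref{lem:park}, $F_\tau$ has a limit $F_0$. For $\Omega\in\cL_0$, the equation $F_0(\Omega)=0$ reads
\begin{equation*}
\sum_{a\in R_\nu}\Omega_{b(\nu,a),a}\,S_{aj}=0\qquad\text{whenever $\nu$ is vacant for }T_j .
\end{equation*}
Different colors involve disjoint sets of unknowns. For each color, a $\nu$-matching gives a nonzero term in a maximal minor of this system. The term cannot cancel, because the nonzero entries of $S$ are algebraically independent. So $F_0$ is injective on $\cL_0$, and so is $F_\tau$ for some small $\tau\ne0$.

In (G) and (DL), this says that $(D(\tau),S)$ is rigid. In (O), \eqref{eq:limit} shows that $F_\tau$ is injective on $\Lambda\cL\Lambda^{-1}$ for large $\lambda$, which says that $(D(\tau)\Lambda,\Lambda^{-1}S)$ is rigid. The matrix of $J_{D,S}$ is polynomial in $(D,S)$. Since it has full column rank at one pair, it has full column rank at every generic pair.

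(ii) By Lemma~\ref{lem:park}, the limits of the spaces $W_j$ with $a\in T_j$ intersect in dimension at most one. The same then holds for $D(\tau)$ with small $\tau\ne0$. Thus the linear system $u=\sum_{b\in T_j}w_{bj}v_b$, where $j$ runs over these signals and the unknowns are $u$ and $w$, has a solution space of dimension at most one. This rank condition passes to generic $D$, and the intersection always contains $v_a$. \Qed

\section*{Appendix B}
We prove Lemma~\ref{lem:random}. All implied constants are absolute. Put
\begin{equation*}
q_0=\frac{ck}{e\,mn}=\frac{\log m}{e\Gamma}.
\end{equation*}

\begin{lemma}\label{lem:hit}
Let $T$ be a uniform set of size $k$. For $1\le u\le m-L$, let $q_u$ be the minimum of
\begin{equation*}
\Pr[\nu\text{ is vacant for $T$ and }T\cap R\ne\emptyset]
\end{equation*}
over all colors $\nu$ and all sets $R$ of $u$ indices, none of color $\nu$. Then $q_u\ge q_0$, and for $h\le m-L$,
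\begin{equation*}
\sum_{u=1}^h\frac1{q_u}\le\frac{nh}{c}+O(\Gamma).
\end{equation*}
\end{lemma}

\emph{Proof}: The shift $a\mapsto a+1\bmod m$ rotates the colors. Together with Lemma~\ref{lem:park}, this shows that the number of sets of size $k$ for which $\nu$ is vacant is
\begin{equation*}
V(n,k)=\frac{n-k}{n}\binom{Ln}{k}.
\end{equation*}
This is Pollak's circular argument for parking functions. In particular, $\nu$ is vacant with probability $c/n$. Write $\Pr_\nu$ for probability conditioned on this event.

Let $a$ have a color other than $\nu$, and delete that color from the circle. Take any set of size $k-1$ for which $\nu$ is vacant on the shorter circle. By \eqref{eq:vacant}, adding $a$ gives a set for which $\nu$ is vacant on the original circle. Hence
\begin{align}
\Pr\nolimits_\nu[a\in T]&\ge\frac{V(n-1,k-1)}{V(n,k)}
\ge\frac km\prod_{i=1}^{L-1}\Big(1-\frac{k-1}{m-i}\Big)\nonumber\\
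&\ge\frac km\Big(1-\frac1L\Big)^{L-1}\ge\frac{k}{em}.\label{eq:one}
\end{align}
This proves $q_u\ge q_0$.

Removing elements preserves vacancy. So for $a\ne b$ and $k\ge2$,
\begin{align}
\Pr\nolimits_\nu[a,b\in T]&\le\frac{V(n,k-2)}{V(n,k)}\nonumber\\
&=\frac{(c+2)\,k(k-1)}{c\,(m-k+2)(m-k+1)}\le\frac{12k^2}{m^2}.\label{eq:two}
\end{align}
For $k=1$ this probability is zero.

Let $Y=|T\cap R|$. Apply the inequality $\Pr[Y>0]\ge(\mathbb{E}Y)^2/\mathbb{E}Y^2$ under $\Pr_\nu$. By \eqref{eq:one} and \eqref{eq:two},
\begin{equation}\label{eq:small}
\frac1{q_u}\le\frac nc\Big(\frac{em}{uk}+12e^2\Big).
\end{equation}
For $u\ge2(m/k)\log m$ we also have
\begin{equation*}
\Pr\nolimits_\nu[Y=0]\le\frac nc\,e^{-uk/m}\le\frac1{2m},
\end{equation*}
so that $1/q_u\le(n/c)(1+1/m)$. Summing this bound over the large $u$, and \eqref{eq:small} over the remaining $u$, gives $(n/c)\big(h+O((m/k)\log m)\big)$. \Qed

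\emph{Proof of Lemma~\ref{lem:random}}: We treat the two properties separately.

\emph{Redundant rigidity.}
Fix $\nu$ and read an infinite sequence of independent supports. Whenever $\nu$ is vacant for the current support and that support contains an unmatched element of $R_\nu$, match one such element to it. Let $M$ be the time at which all of $R_\nu$ is matched. When $u$ elements remain, the next waiting time is geometric given the past, with success probability at least $q_u$. By \eqref{eq:Rsize} and Lemma~\ref{lem:hit},
\begin{equation*}
\sum_{u=1}^{|R_\nu|}\frac1{q_u}\le\mu:=N_*+C_1\Gamma
\end{equation*}
for an absolute constant $C_1\ge4$.

Put $\eta=\sqrt{\Gamma/\mu}\le1/2$ and $\theta=\eta q_0$. A geometric variable $Y$ with success probability $q\ge q_0$ satisfies
\begin{equation*}
\mathbb{E}e^{\theta Y}=\frac{q}{e^{-\theta}-1+q}\le\frac1{1-\theta/q}\le e^{(1+\eta)\theta/q}.
\end{equation*}
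Hence $\mathbb{E}e^{\theta M}\le e^{(1+\eta)\theta\mu}$. For $\kappa\ge1$, Markov's inequality gives $\Pr[M>N_1]\le m^{-\kappa}$, where
\begin{equation*}
N_1=\big\lceil\mu+(1+e\kappa)\sqrt{\mu\Gamma}\,\big\rceil .
\end{equation*}

Apply this bound to each color and to each choice of $N_1$ among the first $N_1+1$ signals. Since $N_*\le m^2$ and $\Gamma\le2m\log m$, the total failure probability is $O(\kappa m^{3-\kappa})$. As $m\ge4$, this is at most $1/(2m)$ for a large absolute $\kappa$. For large $C$, \eqref{eq:main} implies $N\ge N_1+1$. Outside the failure event, a $\nu$-matching exists for every $\nu$ after any one signal is deleted. Lemma~\ref{lem:match}(i) then gives redundant rigidity.

\emph{Connected atoms.}
Condition on a generic $D$. Use the first $\lceil4e\Gamma\rceil$ signals. Since $q_1\ge q_0$, the hypothesis of Lemma~\ref{lem:match}(ii) holds for every $a$, except with probability at most $mn\cdot m^{-4}$. Assume that it holds, and fix $a$.

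Let $\mathcal{H}$ be the space of operators on $v_a^\perp$ that act as a scalar on each $W_j^\perp$ with $a\in T_j$ read so far. Such an operator is determined by its list of scalars. The list has at most $n/c$ distinct values, since each eigenspace has dimension at least $c$. A linear space of lists of dimension $g$ contains a list with $g$ distinct values, because some $g$ coordinates can be prescribed freely. Therefore $\dim\mathcal{H}\le n/c$.

Suppose that $H\in\mathcal{H}$ is not a multiple of the identity. Call a subspace \emph{pure} if it lies in an eigenspace of $H$. Build a uniform support containing $a$ by starting from $Z=\{a\}$ and adding random indices one at a time. Let $U_Z=\{v_b:b\in Z\}^\perp$. The initial space $v_a^\perp$ is not pure.

Suppose that $U_Z$ is not pure and $|Z|<k$, so that $\dim U_Z\ge2$. Since $\sigma(D)=n+1$, the spaces $U_{Z\cup\{b\}}$ with $b\notin Z$ are distinct hyperplanes of $U_Z$. At most two of them are pure. Indeed, two with the same eigenvalue would make $U_Z$ pure. Three with different eigenvalues would be independent, which would give $3(\dim U_Z-1)\le\dim U_Z$. The final space is therefore not pure with probability at least
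\begin{equation*}
\prod_{z=1}^{k-1}\Big(1-\frac2{m-z}\Big)=\frac{(m-k)(m-k-1)}{(m-1)(m-2)}\ge\frac14 .
\end{equation*}

Thus, while $\dim\mathcal{H}>1$, each new signal lowers this dimension with probability at least $k/(4m)$. A batch of $\lceil16(m/k)\log m\rceil$ signals fails to lower it with probability at most $m^{-4}$. After $\lfloor n/c\rfloor$ batches every atom is connected, except with a further probability of at most $mn\cdot m^{-4}$. Additional signals preserve this property.

This part uses $O(\Gamma)$ signals and fails with probability at most $m^{-2}$. The two failure probabilities sum to less than $1/m$. \Qed

\section*{Appendix C}
We prove the rank bound used for Theorem~\ref{th:main}(c). The rank of $(\Omega,\dot S)\mapsto\Omega S+\dot S$ is $Nk+\rho$, where $\rho$ is the rank on $\cL$ of
\begin{equation}\label{eq:off}
\Omega\mapsto\big((\Omega s_j)_b\big)_{j,\;b\notin T_j}.
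\end{equation}
We must show that $\rho>Nc$ with probability tending to~1.

For generic $S$, $\rho$ is at least the rank of \eqref{eq:off} on $\cL_0$. In model (G) the two spaces coincide. In model (O) this follows from \eqref{eq:limit}, because the rank on $\Lambda\cL\Lambda^{-1}$ at $S$ equals the rank on $\cL$ at $\Lambda^{-1}S$.

On $\cL_0$ the map splits according to the row $b$ of $\Omega$. Row $b$ has $h_b$ unknowns, where $h_b=d-1$ in (G) and $h_b=r(b)$ in (O). It has $N_b=|\{j:b\notin T_j\}|$ equations. Its rank is at least the size of any matching of unknowns $\Omega_{ba}$ to signals $j$ with $a\in T_j$ and $b\notin T_j$.

Build such a matching greedily, and let $u_1=\lceil4(m/k)\log m\rceil$. The assumption $kd/(m\log m)\to\infty$ gives $u_1=o(d)$ and $\log m=o(d)$. While at least $u_1$ unknowns are unmatched, the next support misses all of them with probability at most $m^{-4}$. There are $m$ rows and $N\le m^2$ signals. So with probability at least $1-1/m$,
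\begin{equation*}
\rho\ge\sum_b\min\big(N_b,(h_b-u_1)_+\big).
\end{equation*}

Suppose first that $N\le d/10$. Eventually at least $0.8m$ rows have $h_b-u_1\ge N$. Each support contains at most $k$ of these rows, so $\rho\ge N(0.8m-k)>Nc$.

Now suppose that $N>d/10$. Each $N_b$ is binomial with mean $x=N(m-k)/m\ge d/20$. By Chernoff's bound, with probability tending to~1 all $N_b$ are at least $(1-o(1))x$. The sum $\sum_b\min(h_b,x)$ is at least a constant times $md$, while $mu_1=o(md)$. Hence
\begin{equation*}
\rho\ge(1-o(1))\sum_b\min(h_b,x).
\end{equation*}
Put $y=Nc/m$. Then $x\ge2y$ because $m\ge2n$, and $y\le(1-\epsilon)\delta/m$. In model (G), $\min(d-1,2y)\ge(1+\epsilon)y$. In model (O), $2y\le(1-\epsilon)d$, and the average over a block satisfies
\begin{equation*}
\frac1d\sum_{h=0}^{d-1}\min(h,2y)\ge2y-\frac{2y+2y^2}{d}\ge\Big(1+\epsilon-\frac2d\Big)y .
\end{equation*}
In both models $\rho\ge(1+\epsilon-o(1))Nc$, which eventually exceeds $Nc$. \Qed

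\end{document}
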